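\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\loc}{loc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A converse to the parity relation for congruent elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

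\begin{abstract}
For two elliptic curves with isomorphic $p$-torsion, Ahmed, Aribam and Shekhar computed the parity of the difference of the $p$-Selmer ranks over a number field from local data. We show that local data determine nothing about the two ranks beyond their parities. For odd $p$, under hypotheses on the Galois image and the conductors, we realize every admissible finite set of pairs of ranks over totally real fields with the same completions at the bad primes. We also prove a converse for $p=2$ which allows equal conductors.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

For an elliptic curve $E$ over a number field $F$ and a prime $p$, put
$$\Sel_{p^\infty}(E/F)=\ker\Big(\HH^1(F,E[p^\infty])\longrightarrow\prod_v\HH^1(F_v,E)\Big),$$
and define the finite group $\Sel_p(E/F)\subset\HH^1(F,E[p])$ in the same way. The $p$-Selmer rank $s_p(E/F)$ is the $\Z_p$-corank of $\Sel_{p^\infty}(E/F)$. Two curves $E_1,E_2$ are \emph{congruent at $p$} if $E_1[p]\cong E_2[p]$ as Galois modules. We write
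$$\bs_p(F)=\big(s_p(E_1/F),\,s_p(E_2/F)\big).$$
Inequalities and congruences between pairs are understood coordinatewise.

Suppose that $E_1,E_2$ are defined over $\Q$ and are congruent at an odd prime $p$ of good reduction. Consider the primes $v\nmid p$ of $F$ at which the conductor of one of the curves exceeds that of its $p$-torsion. Among these, let $S_{E_j}$ consist of the primes of split multiplicative reduction for $E_j$. Let $T$ consist of those with $\mu_p\not\subset F_v$ at which one curve is multiplicative and the other additive. Extending \cite{Sh}, Ahmed, Aribam and Shekhar \cite[Theorems 1.1 and 1.2]{AAS} proved that
\begin{equation}\label{aas}
s_p(E_1/F)+|S_{E_1}|\equiv s_p(E_2/F)+|S_{E_2}|+|T|\pmod 2.
\end{equation}
They assume irreducibility, the vanishing of a $\mu$-invariant and, in the supersingular case, that $p$ splits completely. These assumptions can be removed by combining their root number formula with the work of Mazur--Rubin \cite{MR1} and Nekov\'a\v{r} \cite{Ne1,Ne2}. Further parity results are in \cite{AL,GM,BKNO,GJS}.

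In this article we ask whether parity conditions of this kind are also sufficient. Fix a base field $K_0$ and a finite set $\Sigma$ of its places, containing the infinite places, the primes above $p$ and the bad primes of both curves. Call two finite extensions $F,F'$ of $K_0$ \emph{$\Sigma$-equivalent} if $F\otimes K_{0,v}\cong F'\otimes K_{0,v}$ as $K_{0,v}$-algebras for all $v\in\Sigma$. Such fields have the same degree and the same local terms in \eqref{aas}. Let $N_j$ be the conductor of $E_j/K_0$, with the primes above $2$ omitted if $p\equiv1\pmod 8$.

\begin{theorem}\label{tA}
Let $K_0$ be totally real, and let $E_1,E_2$ be elliptic curves over $K_0$ which are congruent at an odd prime $p$. Assume that

{\rm(a)} the representation $G_{K_0}\to\mathrm{GL}(E_1[p])$ is surjective;

{\rm(b)} none of the ideals $N_1$, $N_2$, $N_1N_2$ is a square.

\noindent Let $\mathcal P\subset\Z^2$ be a finite set. If $s_p(E_1/K_0)\not\equiv s_p(E_2/K_0)\pmod 2$, assume $\bs_p(K_0)\notin\mathcal P$. Then the following are equivalent.

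{\rm(i)} There are pairwise $\Sigma$-equivalent totally real fields $F_x\supset K_0$ with $\bs_p(F_x)=x$ for all $x\in\mathcal P$.

{\rm(ii)} For all $x,x'\in\mathcal P$ we have $x\ge\bs_p(K_0)$ and $x\equiv x'\pmod 2$.
\end{theorem}

Nothing is assumed about the reduction at $p$, $\mu$-invariants or Tate--Shafarevich groups. For semistable curves over $\Q$, (a) is equivalent to the irreducibility of $E_1[p]$ \cite[Proposition 1]{Se}, and (b) says only that $N_1\ne N_2$.

\begin{corollary}\label{cA}
Under {\rm(a)} and {\rm(b)}, every pair $x\ge\bs_p(K_0)$ equals $\bs_p(F)$ for some totally real $F$. Any finite set of integers of one parity is attained by $s_p(E_1/F)-s_p(E_2/F)$ on a single $\Sigma$-equivalence class. In particular, the modulus $2$ in \eqref{aas} cannot be increased, whatever correction term depending on the completions above $\Sigma$ is allowed.
\end{corollary}

In Theorem \ref{tA} each increase in rank is forced by a root number. This cannot separate two curves whose root numbers agree over every field. Our second theorem applies to such curves as well, and its proof constructs rational points. Let $\mathrm{sp}(E/F)$ be the number of primes of $F$ at which $E$ has split multiplicative reduction, and put $\delta(F)=\mathrm{sp}(E_1/F)-\mathrm{sp}(E_2/F)$.

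\begin{theorem}\label{tB}
Let $E_1,E_2$ be semistable elliptic curves over a number field $K$ containing $\sqrt{-1}$. Assume that

{\rm(a)} $E_j[2]\subset E_j(K)$ and $E_j$ has no cyclic $4$-isogeny over $K$, for $j=1,2$;

{\rm(b)} $E_1[4]\not\cong E_2[4]$ as $G_K$-modules;

{\rm(c)} $\mathrm{sp}(E_j/K)>0$ for $j=1,2$.

\noindent Then a pair $(a,b)$ equals $\bs_2(F)$ for some finite extension $F/K$ with $\delta(F)=\delta(K)$ if and only if
$$(a,b)\ge\bs_2(K)\qquad\text{and}\qquad a-b\equiv\delta(K)\pmod 2.$$
\end{theorem}

For curves as in \eqref{aas} which are semistable over $F$, the set $T$ is empty and $\delta(F)=|S_{E_1}|-|S_{E_2}|$ \cite[Section 5]{AAS}. If the Tate--Shafarevich groups of both curves over all finite extensions of $K$ are finite, then $\bs_2=\bs_p$. Under this finiteness assumption, Theorem \ref{tB} says that \eqref{aas} and monotonicity are the only constraints, even when the integer $|S_{E_1}|-|S_{E_2}|$ is held fixed.

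Some hypothesis is needed in both theorems, since isogenous curves have equal ranks. One would like to assume only that the curves are not geometrically isogenous. We do not prove this. In particular, for odd $p$ and equal conductors we have only the conditional statement just made.

We use two known cases of the $p$-parity conjecture, which asserts that the global root number satisfies
\begin{equation}\label{par}
w(E/F)=(-1)^{s_p(E/F)}.
\end{equation}
It holds when $F$ is totally real, by work of the Dokchitsers and Nekov\'a\v{r} completed in \cite[Theorem 1.5]{GM}. It also holds when $p=2$ and $E$ has an $F$-rational $2$-isogeny \cite{DD}. We also use the following consequence of the Cassels--Tate pairing:
\begin{equation}\label{ct}
\dim\Sel_p(E/F)-\dim E(F)[p]-s_p(E/F)\in2\Z_{\ge0}.
\end{equation}

Changing Selmer conditions one prime at a time, and descent in cyclic extensions of degree $p$, are methods of Mazur and Rubin \cite{MR1,MR2,MR3}; see also \cite{KMR}, and \cite{PR} for rank stability in non-abelian extensions. Combining $2$-descent with prime values of linear forms is due to Koymans--Pagano \cite{KP} and Zywina \cite{Zy}. Passing from one point to rank two by parity goes back to Gouv\^ea--Mazur \cite{GoM}, and is used in \cite{CL} to obtain lower bounds in towers. What we add is exact control of two curves at once.

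In Section \ref{s2} we lower the Selmer groups of all twists of $E_j[p]$ by the powers of a character. We prove Theorem \ref{tA} in Section \ref{s3}. Section \ref{s4} treats simultaneous quadratic twists, and Theorem \ref{tB} is deduced in Section \ref{s5}.

\section{Change of local conditions}\label{s2}

Let $K$ be totally real and $p$ odd. Let $E_1,E_2$ be elliptic curves over $K$ with $E_1[p]\cong E_2[p]=:M$, and assume that $G_K\to\mathrm{GL}(M)$ is onto. Let $\psi:G_K\to\F_p^\times$ be a surjective character whose fixed field $K'$ is totally real and linearly disjoint from $K(M)$. Put $\Delta=\Gal(K'/K)$ and $h=(p-1)/2$. Fix a finite set $S$ of places containing the infinite places, the primes above $p$, the bad primes and the primes ramified in $K'$. Let $G_{K,S}$ be the Galois group of the maximal extension unramified outside $S$, and let $\omega$ be the mod $p$ cyclotomic character.

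For $l\in\Z/(p-1)$ put $M_l=M\otimes\psi^l$. The Weil pairing identifies $M_{-l}$ with the Cartier dual of $M_l$. Since $p\nmid|\Delta|$, the groups $\HH^1(K,M_l)$ are the $\Delta$-eigenspaces of $\HH^1(K',M)$, and similarly locally. The Kummer conditions of $E_j/K'$ therefore define local conditions on each $M_l$. Those on $M_l$ and $M_{-l}$ are exact annihilators of each other. Let $V_{j,l}$ be the resulting Selmer group and $d_{j,l}$ its dimension. Thus $V_{j,0}=\Sel_p(E_j/K)$ and $\bigoplus_lV_{j,l}=\Sel_p(E_j/K')$.

\begin{lemma}[\bf Initial dimensions]\label{l1}
We have $d_{j,l}=d_{j,-l}$ for all $l$, and
$$d_{j,0}\equiv s_p(E_j/K),\qquad d_{j,0}+d_{j,h}\equiv s_p(E_j/K')\pmod 2.$$
\end{lemma}

\begin{proof}
Put $B_v=E_j(K'\otimes_KK_v)$. As $E_j(K')[p]=0$, the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} gives
$$d_{j,l}-d_{j,-l}=\sum_v\Big(\dim(B_v/p\otimes\psi^l)^\Delta-\dim(B_v[p]\otimes\psi^l)^\Delta\Big).$$
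The summand is unchanged if $B_v$ is replaced by a $\Delta$-stable subgroup of finite index. Hence it is $0$ for finite $v\nmid p$. It is $[K_v:\Q_p]$ for $v\mid p$, by the logarithm and the normal basis theorem. It is $-1$ for real $v$. So the sum vanishes, and the congruences follow from \eqref{ct}.
\end{proof}

Fix a generator $g$ of $\F_p^\times$. Frobenius elements are arithmetic.

\begin{definition}
Let $0\le i<h$. A prime $v\notin S$ is \emph{admissible of type $i$} if $\psi(\Frob_v)=g$, the eigenvalues of $\Frob_v$ on $M$ are $g^{-i}$ and $g^{i+1}$, and $\loc_v$ vanishes on $\HH^1(G_{K,S},\F_p(\omega\psi^{-1}))$.
\end{definition}

At such a prime the two eigenvalues are distinct, and $\omega(\Frob_v)=g$. Write $M_l^{(\alpha)}$ for the $\alpha$-eigenspace of $\Frob_v$ on $M_l$. Then
\begin{equation}\label{dec}
\HH^1(K_v,M_l)=\HH^1(K_v,M_l^{(1)})\oplus\HH^1(K_v,M_l^{(g)}).
\end{equation}
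The first summand is the unramified subgroup. We call the second the \emph{transverse} subgroup. The first has dimension one if $l\in\{i,-i-1\}$, the second has dimension one if $-l\in\{i,-i-1\}$, and otherwise they vanish. Duality pairs the eigenvalues $\alpha$ and $g/\alpha$. So the transverse subgroups for $M_l$ and $M_{-l}$ are exact annihilators.

For a finite set $Q$ of admissible primes, define $V_{j,l}(Q)$ by replacing the unramified condition by the transverse one at every $v\in Q$. Let $d_{j,l}(Q)$ be its dimension.

\begin{lemma}[\bf One prime]\label{l2}
Let $v\notin Q$ be admissible of type $i$. Adding $v$ to $Q$ has the following effect, for each $j$ and each $l\in\{i,-i-1\}$. If $\loc_vV_{j,l}(Q)\ne0$, then $d_{j,l}$ decreases by one. Otherwise $d_{j,-l}$ increases by one. There are no other changes.
\end{lemma}

\begin{proof}
Drop the condition at $v$, and let $X_l\subset\HH^1(K_v,M_l)$ be the image of the resulting Selmer group. By Poitou--Tate duality, $X_l$ and $X_{-l}$ are exact annihilators. The sets $\{\pm i\}$ and $\{\pm(i+1)\}$ are disjoint, so we may treat the two values of $l$ separately.

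Suppose $l\ne-l$. Both local groups are lines. The condition on $M_l$ changes from the whole line to zero, and that on $M_{-l}$ from zero to the whole line. Exactly one of $X_l,X_{-l}$ is non-zero, which gives the claim.

Suppose $l=-l$. Then \eqref{dec} is a hyperbolic plane for the symmetric Tate pairing. Its only isotropic lines are the two summands, so $X_l$ is one of them. The dimension drops by one if $X_l$ is the unramified line, and rises by one otherwise.
\end{proof}

\begin{lemma}[\bf Choice of the prime]\label{l3}
Given $Q$ and $i$, there is an admissible prime $v\notin Q$ of type $i$ such that $\loc_v$ is non-zero on every non-zero group $V_{j,l}(Q)$ with $j\in\{1,2\}$ and $l\in\{i,-i-1\}$.
\end{lemma}

\begin{proof}
Put $\Omega=K'(M)$ and $G=\Gal(\Omega/K)=\mathrm{GL}(M)\times\F_p^\times$. Consider the modules
$$A_1=M_i,\qquad A_2=M_{-i-1},\qquad A_3=\F_p(\omega\psi^{-1}).$$
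They are absolutely irreducible and pairwise non-isomorphic. On each of them a central element of $G$ acts by a scalar different from $1$, so $\HH^1(G,A_k)=0$. Put
$$W_1=V_{1,i}(Q)+V_{2,i}(Q),\quad W_2=V_{1,-i-1}(Q)+V_{2,-i-1}(Q),\quad W_3=\HH^1(G_{K,S},A_3).$$
The evaluation map $G_\Omega\to\prod_k\Hom(W_k,A_k)$ is onto. Indeed, its image is a $G$-submodule. If it were proper, Schur's lemma would give a non-zero class in some $W_k$ vanishing on $G_\Omega$, contrary to $\HH^1(G,A_k)=0$.

Choose $\sigma\in G_K$ with image $(\mathrm{diag}(g^{-i},g^{i+1}),g)$ in $G$. Each $A_k/(\sigma-1)A_k$ is a line. Multiplying $\sigma$ by an element of $G_\Omega$, we can prescribe arbitrarily the three linear forms $W_k\to A_k/(\sigma-1)A_k$, $z\mapsto z(\sigma)$. Take the third to be zero. Take each of the first two to be non-zero on each non-zero summand of $W_k$. This is possible because a vector space is not a union of two proper subspaces. Now apply the Chebotarev theorem to $\sigma$ in the finite extension of $\Omega$ cut out by the $W_k$.
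\end{proof}

\begin{lemma}[\bf Simultaneous reduction]\label{l4}
For each $\epsilon\in\{0,1\}$ there is a non-empty finite set $Q$ of admissible primes with the following properties for $j=1,2$. We have $d_{j,l}(Q)=0$ for $l\ne0,h$, both $d_{j,0}(Q)$ and $d_{j,h}(Q)$ are at most $1$, and
$$d_{j,0}(Q)\equiv s_p(E_j/K)+\epsilon,\qquad d_{j,0}(Q)+d_{j,h}(Q)\equiv s_p(E_j/K')\pmod2.$$
\end{lemma}

\begin{proof}
A \emph{round} consists of adding primes of types $0,1,\dots,h-1$ in succession, each chosen by Lemma \ref{l3}. The sets $\{i,-i-1\}$ partition $\Z/(p-1)$. By Lemma \ref{l2}, a round therefore performs the following operation exactly once for each $j$ and $l$: decrease $d_{j,l}$ by one if it is positive, and otherwise increase $d_{j,-l}$ by one.

If $l\ne-l$ and $d_{j,l}=d_{j,-l}=d$ before a round, then both equal $\max(d-1,0)$ after it. For $d=0$ this holds because the second operation undoes the first. If $l\in\{0,h\}$, a round replaces $d_{j,l}$ by $|d_{j,l}-1|$. Starting from Lemma \ref{l1}, perform $n$ rounds, with $n$ large and $n\equiv\epsilon\pmod2$.
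\end{proof}

\section{$p$-Selmer rank over totally real fields}\label{s3}

We keep the notation of Section \ref{s2} in the next lemma.

\begin{lemma}\label{l5}
Let $Q$ be a non-empty finite set of admissible primes. There is an extension $F/K$ of degree $p$, totally ramified at the primes of $Q$, such that
$$F\otimes K_v\cong K_v\times(K'\otimes K_v)\qquad\text{for all }v\in S,$$
and $0\le s_p(E_j/F)-s_p(E_j/K)\le\sum_ld_{j,l}(Q)$ for $j=1,2$.
\end{lemma}

\begin{proof}
For $v\in Q$, the group $\HH^1(K_v,\F_p(\psi))$ is a line with no non-zero unramified class. Consider the global classes which vanish at $S$ and are unramified outside $Q$. By Poitou--Tate duality, their image in $\bigoplus_{v\in Q}\HH^1(K_v,\F_p(\psi))$ is the annihilator of the image of $\HH^1(G_{K,S},\F_p(\omega\psi^{-1}))$. The latter image is zero by admissibility. Hence there is such a class, represented by a cocycle $c$, which is ramified at every $v\in Q$.

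Let $G_K$ act on $\F_p$ by $x\mapsto\psi(\sigma)x+c(\sigma)$. This action cuts out a field $L\supset K'$ with group $\F_p\rtimes\F_p^\times$. Let $F$ be the fixed field of the stabilizer of a point. At $v\in S$ the action is conjugate to multiplication by $\psi$. This gives the stated local algebras, and shows that the places of $K'$ above $S$ split completely in $L$. Each $v\in Q$ is inert in $K'$ and totally ramified in $L/K'$ and in $F/K$.

Fix $E=E_j$ and a generator $\tau$ of $\Gal(L/K')$. The irreducible representations of $\Gal(L/K)$ over $\Q_p$ are the characters of $\Delta$ and one representation $\rho$ of dimension $p-1$. The permutation representation attached to $F$ is $1\oplus\rho$. So $r=s_p(E/F)-s_p(E/K)$ is the multiplicity of $\rho$ in $\Sel_{p^\infty}(E/L)^\vee\otimes\Q_p$. The group
$$D=(\tau-1)\Sel_{p^\infty}(E/L)_{\rm div}$$
is therefore a divisible module of corank $r$ over $\Z_p[\tau]/(1+\tau+\dots+\tau^{p-1})$. This is a discrete valuation ring with uniformizer $\lambda=\tau-1$, and $\lambda^2$ divides $p$. As $E(K')[p]=0$ and $L/K'$ is a $p$-extension, $E(L)[p]=0$. It follows that
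$$\dim D[\lambda]=r,\qquad D[\lambda]=\lambda D[\lambda^2],\qquad D[\lambda^2]\subset\Sel_p(E/L),$$
and that $D[\lambda]\subset\HH^1(L,M)^{\tau}=\HH^1(K',M)$. It suffices to show that each $z\in D[\lambda]$ lies in $\bigoplus_lV_{j,l}(Q)$.

Above $S$ the class $z$ satisfies the Kummer conditions, since these places split in $L$. Outside $S\cup Q$ it is unramified, since $L/K'$ is unramified there. Let $v\in Q$, and denote the unique places of $K'$ and $L$ above it by $w$. Write $z|_L=(\tau-1)z'$ with $z'\in\Sel_p(E/L)$. The class $z'$ is unramified at $w$. As $L_w/K'_w$ is totally ramified, $\tau$ acts trivially on the unramified subgroup of $\HH^1(L_w,M)$. Hence $z$ vanishes over $L_w$.

Now $G_{K'_w}$ acts trivially on $M$, so $\loc_wz$ lies in $\Hom(\Gal(L_w/K'_w),M)$. Conjugation by $\Frob_v$ acts on $\Gal(L_w/K'_w)$ as multiplication by $g$. The $l$-th component of $\loc_wz$ is an equivariant homomorphism to $M_l$, so it takes values in $M_l^{(g)}$. It is thus transverse, as required.
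\end{proof}

For a finite prime $v$, let $\bff(v)\in\F_2^2$ be the pair of conductor exponents of $E_1,E_2$ at $v$, reduced modulo $2$. Let $K_v^{(p-1)}$ be the unramified extension of $K_v$ of degree $p-1$.

\begin{theorem}\label{step}
Let $E_1,E_2$ be elliptic curves over a totally real field $K$, congruent at an odd prime $p$, with surjective mod $p$ representation. Let $S_0$ be a finite set of places containing the infinite places, the primes above $p$ and the bad primes. Let $J\subset S_0$ be a set of finite primes, none above $2$ if $p\equiv1\pmod8$. Let $e=(e_1,e_2)\in\{0,1\}^2$ lift $\sum_{v\in J}\bff(v)$. If $e=(0,0)$, assume that $s_p(E_1/K)\equiv s_p(E_2/K)\pmod2$.

Then there is a totally real extension $F/K$ of degree $p$, linearly disjoint from $K(E_1[p])$, such that
$$\bs_p(F)=\bs_p(K)+e.$$
Moreover, the places of $S_0\setminus J$ split completely in $F$, and $F\otimes K_v\cong K_v\times K_v^{(p-1)}$ for $v\in J$.
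\end{theorem}

\begin{proof}
Choose an odd prime $v_0\notin S_0$ of norm $\equiv1\pmod{p-1}$. By the Grunwald--Wang theorem \cite[Chapter X, Theorem 5]{AT}, there is a character $\psi:G_K\to\F_p^\times$ which is trivial at $S_0\setminus J$, unramified of order $p-1$ at $J$, and totally ramified of order $p-1$ at $v_0$. The special case of that theorem requires $8\mid p-1$, and gives no obstruction because the prescribed characters above $2$ are then trivial. The ramification at $v_0$ makes $K'$ linearly disjoint from $K(M)$. Enlarge $S_0$ to a set $S$ as in Section \ref{s2}.

If $E/K_v$ has conductor exponent $f$, its root number over the unramified extension of degree $n$ is $w(E/K_v)^n(-1)^{(n-1)f}$. Thus $w(E/K_v^{(p-1)})=(-1)^f$. Each place of $S_0\setminus J$ splits into an even number of places of $K'$. Hence $w(E_j/K')=(-1)^{e_j}$, and \eqref{par} gives $s_p(E_j/K')\equiv e_j\pmod 2$.

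Choose $\epsilon$ with $\epsilon\equiv s_p(E_j/K)\pmod 2$ for every $j$ such that $e_j=0$. This is possible by hypothesis. The set $Q$ of Lemma \ref{l4} then satisfies $\sum_ld_{j,l}(Q)=e_j$ for both $j$. Lemma \ref{l5} gives a field $F$ with the stated completions and
$$0\le s_p(E_j/F)-s_p(E_j/K)\le e_j.$$
It is linearly disjoint from $K(M)$, being totally ramified at $Q$. Its completions show that it is totally real and that $w(E_j/F)=(-1)^{e_j}w(E_j/K)$. By \eqref{par}, the upper bound is attained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Selmer ranks do not decrease in finite extensions, and $\Sigma$-equivalent fields give equal root numbers. So (i) implies (ii) by \eqref{par}.

Assume (ii). By (b), there are primes $\ell_1,\ell_2$ dividing $N_1N_2$ such that $\bff(\ell_1),\bff(\ell_2)$ is a basis of $\F_2^2$. Let $R\geq 0$ bound the sum of the coordinates of $x-\bs_p(K_0)$ for all $x\in\mathcal P$, and put $N=2R+2$. For $\ell\in\{\ell_1,\ell_2\}$ define $\nu^*_\ell\in\{N-1,N\}$ by
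\begin{equation}\label{nu}
\sum_\ell(N+\nu_\ell^*)\,\bff(\ell)\equiv x-\bs_p(K_0)\pmod2.
\end{equation}
By (ii), these integers do not depend on $x\in\mathcal P$.

Fix $x$ and write $x-\bs_p(K_0)=e^{(1)}+\dots+e^{(N)}$, with each term equal to $(0,0)$, $(1,0)$ or $(0,1)$. If the coordinates of $\bs_p(K_0)$ have the same parity, put the zero terms first. Otherwise put them immediately after one non-zero term. We construct a tower $K_0\subset\dots\subset K_N$ by Theorem \ref{step}, with $S_0$ the set of places above $\Sigma$ and with increments $e^{(1)},\dots,e^{(N)}$. The ordering ensures the hypothesis needed for the zero increments.

At every stage the places of $\Sigma\setminus\{\ell_1,\ell_2\}$ will be completely split. Each $\ell\in\{\ell_1,\ell_2\}$ will be unramified, with $n_\ell=1+(p-1)\nu_\ell$ places of degree one above it and all others of degree $p-1$. Initially $\nu_\ell=0$. To perform a step, choose integers $0\le y_\ell\le n_\ell$, and let $J$ consist of all but $y_\ell$ of the degree one places above each $\ell$. Then $n_\ell$ becomes $n_\ell-y_\ell+py_\ell$, so $\nu_\ell$ increases by $y_\ell$. As $n_\ell$ is odd, the increment of $\bs_p$ lifts $\sum_\ell(1+y_\ell)\bff(\ell)$. Prescribing the increment thus amounts to prescribing the parities of the $y_\ell$, and the zero increment corresponds to odd $y_\ell$.

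In the first $N-1$ steps take $y_\ell\in\{0,1\}$. At most $R$ of these steps have non-zero increment, so afterwards $R+1\le\nu_\ell\le N-1$. In the last step take $y_\ell=\nu^*_\ell-\nu_\ell$. This lies between $0$ and $R+1\le n_\ell$, and it gives the increment $e^{(N)}$ by \eqref{nu}. The field $F_x=K_N$ satisfies $\bs_p(F_x)=x$. Its degree $p^N$ and the numbers $\nu_\ell^*$ determine its $\Sigma$-equivalence class, which is therefore independent of $x$.
\end{proof}

Corollary \ref{cA} follows by taking $\mathcal P$ to be a single pair other than $\bs_p(K_0)$, or a set of pairs $(b+t,b)$ with $b$ fixed and large.

\medskip
\noindent{\bf Example.} The curves
$$E_1:y^2=x^3+x-10,\qquad E_2:y^2=x^3-584x+5444$$
have conductors $52$ and $364$ and are congruent at $5$ \cite{GV}. The characteristic polynomial of $\Frob_3$ on $E_1[5]$ is $X^2+3$, which is irreducible. The discriminant of $E_1$ is $-2^8\cdot13^2$, so inertia at $13$ acts through a group of order $5$. Hence the mod $5$ representation is surjective, and Theorem \ref{tA} applies over $\Q$.

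\section{$2$-Selmer rank of simultaneous twists}\label{s4}

In this section $\sqrt{-1}\in K$, and $E_1,E_2$ satisfy (a) and (b) of Theorem \ref{tB}. They need not be semistable. These conditions are preserved when both curves are twisted by the same $d\in K^\times$.

Put $M_j=E_j[2]$, with Weil pairing $\langle\ ,\ \rangle$ valued in $\F_2$. For a field $k\supset K$ we identify $\HH^1(k,M_j)$ with $k^\times/k^{\times2}\otimes M_j$. An element $\sigma\in G_K$ acts on $E_j[4]$ as $1+2\gamma_j(\sigma)$. Here $\gamma_j$ is a homomorphism to the endomorphisms of $M_j$ of trace zero. The Kummer class $\kappa_j(P)$ of $P\in M_j$ is $\sigma\mapsto\gamma_j(\sigma)P$. On the twist $E_j^d$, the same point has class $\kappa_j(P)+d\otimes P$.

Let $\LL_{j,v}(d)\subset\HH^1(K_v,M_j)$ be the Kummer image of $E_j^d(K_v)$. At an odd good prime $v$ it has dimension two. It is the unramified subgroup if $v(d)$ is even, and
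\begin{equation}\label{ram}
\LL_{j,v}(d)=\{\kappa_j(P)+d\otimes P:P\in M_j\}\qquad\text{if }v(d)\text{ is odd}.
\end{equation}
We use the following result \cite[Theorem 3.9 and Section 5]{KMR}. Let $V,V'$ be the Selmer groups defined by local conditions $\LL_v,\LL_v'$, each the Kummer image of some local quadratic twist of $E_j$ and almost all unramified. Then
\begin{equation}\label{kmr}
\dim V-\dim V'\equiv\sum_v\dim\LL_v/(\LL_v\cap\LL'_v)\pmod2.
\end{equation}

Below, $S$ denotes a finite set of places containing the infinite places, the primes above $2$ and the bad primes, such that the ring $\OO_S$ of $S$-integers is principal. Put $U=\OO_S^\times/\OO_S^{\times2}$. The classes unramified outside $S$ form the group $U\otimes M_j$. For $v\notin S$ let $[\,\cdot\,/v]\in\F_2$ be the quadratic residue symbol, written additively. It defines a linear form $\phi_v$ on $U$, and hence maps $\phi_v:U\otimes M_j\to M_j$. Every linear form arises from infinitely many $v$, and $\phi_v(\kappa_j(P))=\gamma_j(\Frob_v)P$.

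\begin{lemma}[\bf Galois elements]\label{l6}
{\rm(i)} For each non-zero $P\in M_j$ there is $\sigma$ with $\gamma_j(\sigma)P\notin\F_2P$.

{\rm(ii)} There is $\sigma$ such that $\gamma_1(\sigma)$ is not scalar and has no eigenvalue in common with $\gamma_2(\sigma)$.
\end{lemma}

\begin{proof}
If (i) failed, a half of $P$ would generate a Galois-stable cyclic group of order $4$.

Put $\eta_P(x)=\langle x,P\rangle P$. Then $\eta_P+\eta_{P'}=\eta_{P+P'}+\langle P,P'\rangle I$. Write uniquely $\gamma_j(\sigma)=c_j(\sigma)I+\eta_{t_j(\sigma)}$, so that $c_j(\sigma)$ is the only eigenvalue of $\gamma_j(\sigma)$. On the $\F_2$-vector space $\Gal(K(E_1[4],E_2[4])/K)$, the map $t_j$ is linear, and $c_j$ is a quadratic form with polar form $\langle t_j(\cdot),t_j(\cdot)\rangle$. By (i), $t_j$ maps onto $M_j$.

Suppose $c_1=c_2$. Comparing the radicals of the polar forms gives $t_2=\theta t_1$ for an isomorphism $\theta:M_1\to M_2$. Then $\theta$ intertwines $\gamma_1$ and $\gamma_2$, and any lift $E_1[4]\to E_2[4]$ of $\theta$ contradicts (b).

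So $c=c_1+c_2$ takes the value $1$ at some $\sigma_0$. If $t_1(\sigma_0)\ne0$ we are done. Otherwise choose $\sigma_1,\sigma_2$ which $t_1$ maps to a basis. The sum of a quadratic form over $\F_2^3$ is zero. Hence $c=1$ at one of the six elements of the span of $\sigma_0,\sigma_1,\sigma_2$ at which $t_1\ne0$.
\end{proof}

\begin{lemma}[\bf Small Selmer groups]\label{l7}
There is $d\in K^\times$, with prescribed square classes at finitely many places, such that $\dim\Sel_2(E_j^d/K)\le3$ for $j=1,2$.
\end{lemma}

\begin{proof}
A \emph{datum} consists of a set $S$ as above and square classes $(d_v)_{v\in S}$ extending the prescribed ones. It defines the groups
$$V_j=\{z\in U\otimes M_j:\loc_vz\in\LL_{j,v}(d_v)\text{ for all }v\in S\}.$$
Extend a datum by a prime $v\notin S$ and one of the two classes $d_v$ of odd valuation. By Poitou--Tate duality, the group with no condition at $v$ has a two-dimensional image $X$ in $\HH^1(K_v,M_j)$. The unramified subgroup and the two subgroups \eqref{ram} meet pairwise in zero. By \eqref{kmr}, the dimensions of their intersections with $X$ have the same parity. The first of these dimensions is $t=\dim\phi_v(V_j)$. Consequently:
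\begin{itemize}
\item if $t=2$, both choices of $d_v$ decrease $\dim V_j$ by two;
\item if $t=1$, both choices preserve $\dim V_j$, and the new group contains $V_j\cap\ker\phi_v$ and a class ramified at $v$;
\item if $t=0$, at least one choice preserves $\dim V_j$.
\end{itemize}

Take a datum minimizing $\dim V_1+\dim V_2$, and suppose that $\dim V_1\ge2$. We can always choose $d_v$ so that $\dim V_2$ does not increase. Hence every map $\phi_v|_{V_1}$ has rank at most one. These maps form a vector space and have no common kernel, so two non-zero ones have different kernels. Two maps of rank one with different kernels and different images have a sum of rank two. It follows that all the non-zero maps have the same image $\F_2P$, that is, $V_1\subset U\otimes P$.

By Lemma \ref{l6}(i), each of the conditions $\phi_v(V_1)\ne0$ and $\phi_v(\kappa_1(P))\notin\F_2P$ excludes only a proper subspace of linear forms. Choose $v$ satisfying both, and $d_v$ not increasing $\dim V_2$. The new datum is again minimal and $\dim V_1'=\dim V_1$, so $V_1'\subset U'\otimes P'$ for some $P'$. Since $V_1'$ contains $V_1\cap\ker\phi_v\ne0$, we have $P'=P$. A class in $V_1'$ ramified at $v$ must then localize to $\kappa_1(P)+d_v\otimes P$. This forces $\phi_v(\kappa_1(P))\in\F_2P$, a contradiction.

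Thus $\dim V_1\le1$, and symmetrically $\dim V_2\le1$. By Dirichlet's theorem for ray classes, there is $d\in K^\times$ with the classes $d_v$ at $S$ which is a unit at all but one prime outside $S$. The classes in $\Sel_2(E_j^d/K)$ unramified at that prime form a subgroup of codimension at most two, contained in $V_j$.
\end{proof}

We need the following special case of Kai's extension of the Green--Tao--Ziegler theorem. It is applied in a similar form in \cite{Zy}.

\begin{theorem}[{\cite[Proposition 13.2]{Ka}}]\label{kai}
Let $K$ be totally imaginary, and let $b_1,\dots,b_r\in\OO_S$ have pairwise differences in $\OO_S^\times$. For each finite $v\in S$ let $Y_v\subset K_v^2$ be open and non-empty. Then there is $(m,n)\in\OO_S^2$, lying in every $Y_v$, such that the elements $m-b_in$ generate distinct non-zero prime ideals of $\OO_S$.
\end{theorem}

\begin{theorem}\label{two}
Assume that $\dim\Sel_2(E_j/K)=2$ for $j=1,2$, and that some $\sigma'\in G_K$ has $\gamma_1(\sigma')=I$ and $\gamma_2(\sigma')=I$. Then there is $d\in K^\times$, a square at any prescribed finite set of places, such that
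$$s_2(E_1^d/K)=2,\qquad s_2(E_2^d/K)=0.$$
\end{theorem}

\begin{proof}
The existence of $\sigma'$ shows that $\kappa_j$ is injective, so $\Sel_2(E_j/K)=\kappa_j(M_j)$. Write $E_1:y^2=\prod_{i=1}^3(x-a_i)$ with $a_i\ne0$, and put $e_i=(a_i,0)$. Take $S$ to contain the prescribed places, and so large that all $a_i$ and all $a_i-a_k$ with $i\ne k$ are $S$-units. By Hilbert reciprocity, prime elements of $\OO_S$ with the same square classes at $S$ define the same linear form on $U$.

\emph{Construction of $d$.} Let $\sigma$ be as in Lemma \ref{l6}(ii). Choose prime elements $t$ and $q$ whose Frobenius elements act on the $4$-torsion of both curves as $\sigma$ and $\sigma'$ respectively. Choose a prime element $q'$, not associate to $q$, such that $qq'$ is a square at every place of $S$. Apply Theorem \ref{kai} to $S\cup\{q,q'\}$ and the elements $0,a_1^{-1},a_2^{-1},a_3^{-1}$, with the following open conditions:
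\begin{itemize}
\item at finite $v\in S$, the elements $m/t$ and $(n-a_im)/t$ are non-zero squares;
\item at $q$, the element $n$ is a non-square unit and $m/(qq')$ is a square unit;
\item at $q'$, the element $n$ is a square unit and $m/(qq')$ is a non-square unit.
\end{itemize}
The first condition is met by $(m,n)=(t,tu^2)$ with $|u|_v$ large. We obtain six pairwise non-associate prime elements of $\OO_S$:
$$\pi_i=n-a_im\ \ (i\le3),\qquad\pi_4=m/(qq'),\qquad\pi_5=q,\qquad\pi_6=q'.$$
The first four have the square classes of $t$ at $S$. Hence $d=\pi_1\cdots\pi_6$ is a square at every place of $S$.

\emph{Descent.} Fix $j$. A class in $\Sel_2(E_j^d/K)$ has the form $z=z_0+\sum_i\pi_i\otimes P_i$ with $z_0\in U\otimes M_j$ and $P_i\in M_j$. By \eqref{ram}, the condition at $\pi_i$ reads
\begin{equation}\label{cond}
\phi_{\pi_i}(z_0)+\gamma_j(\Frob_{\pi_i})P_i+\sum_{k\ne i}[\pi_k/\pi_i](P_i+P_k)=0.
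\end{equation}
Put $A=P_1+P_2+P_3$. For $v\in S$ the Hilbert symbol $(q,q')_v=(q,-1)_v$ is trivial, so $[q/q']=[q'/q]=:r$. For $i=5,6$, equation \eqref{cond} becomes
\begin{equation}\label{qq}
\phi_q(z_0)+A+r(P_5+P_6)=0,\qquad\phi_q(z_0)+P_4+r(P_5+P_6)=0.
\end{equation}
Thus $A=P_4$. So $z$ agrees at all places of $S$ with $z'=z_0+q\otimes(P_5+P_6)$, and $z'$ satisfies the Kummer conditions of $E_j$ there. For $P\in M_j$, the local invariants of $z'\cup\kappa_j(P)$ vanish away from $q$. The invariant at $q$ is $\langle P_5+P_6,P\rangle$. Global reciprocity therefore gives $P_5=P_6$, and so $z_0\in\Sel_2(E_j/K)=\kappa_j(M_j)$.

After adding the class of a unique $2$-torsion point of $E_j^d$, we may assume $z_0=0$. Then \eqref{qq} gives $A=P_4=0$. Since $\pi_1\equiv\pi_2\equiv\pi_3\pmod{\pi_4}$, equation \eqref{cond} for $i=4$ reduces to $[qq'/\pi_4]P_5=0$. By reciprocity, $[qq'/\pi_4]=[\pi_4/q]+[\pi_4/q']=1$. Hence $P_5=P_6=0$.

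For distinct $i,k\le3$ we have $\pi_k\equiv(a_i-a_k)m\pmod{\pi_i}$. In \eqref{cond} for $i\le3$, the terms involving $[m/\pi_i]$ add up to $[m/\pi_i]A=0$. We are left with
\begin{equation}\label{fin}
P_1+P_2+P_3=0,\qquad\gamma_j(\sigma)P_i=\sum_{k\le3,\ k\ne i}\phi_t(a_i-a_k)(P_i+P_k)\quad(i\le3).
\end{equation}

\emph{The point.} The twist $E_1^d:dy^2=\prod(x-a_i)$ has the point $(n/m,1/m^2)$. Its Kummer class is
$$\sum_{i\le3}(n/m-a_i)\otimes e_i=\sum_{i\le3}\pi_i\otimes e_i.$$
This is not of the form $\kappa_1(P)+d\otimes P$. The Kummer map of $E_1^d$ is injective on $M_1$, so $E_1^d(K)$ has no point of order $4$. The point therefore has infinite order.

Its class also shows that $P_i=e_i$ solves \eqref{fin} for $j=1$. The solutions of \eqref{fin} for either $j$ thus correspond, by $\theta(e_i)=P_i$, to the linear maps $\theta:M_1\to M_j$ with
$$\gamma_j(\sigma)\theta=\theta\gamma_1(\sigma).$$
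For $j=2$ the only such map is zero, as there is no common eigenvalue. So $s_2(E_2^d/K)=0$ by \eqref{ct}. For $j=1$ these maps form the centralizer of a non-scalar matrix, which has dimension two. So $\dim\Sel_2(E_1^d/K)\le4$. This dimension is even by \eqref{kmr}, since the local conditions for $E_1$ and $E_1^d$ differ only at the $\pi_i$, each of which contributes $2$. By \eqref{ct}, $s_2(E_1^d/K)$ is $0$ or $2$, and the point excludes $0$.
\end{proof}

\section{Root numbers in quadratic towers}\label{s5}

\begin{proof}[Proof of Theorem \ref{tB}]
Let $F/K$ be finite. The field $F$ is totally imaginary and $E_j/F$ is semistable with a $2$-isogeny. The local root number is $-1$ exactly at the infinite and the split multiplicative places. Hence \eqref{par} gives
\begin{equation}\label{root}
s_2(E_j/F)\equiv\tfrac12[F:\Q]+\mathrm{sp}(E_j/F)\pmod2.
\end{equation}
This proves that the conditions are necessary.

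Conversely, if they hold, then $(a,b)-\bs_2(K)$ is a sum of copies of $(1,1)$, $(2,0)$ and $(0,2)$. It suffices to realize each of these increments by a quadratic extension which preserves $\delta$ and the hypotheses.

Choose $\epsilon\in\{0,1\}$. By (c), there is a set $J$ of bad primes containing exactly $\epsilon$ split multiplicative primes of each curve. For $\epsilon=1$, take a common one if it exists, and one for each curve otherwise. Fix an odd prime $v_0$ of good reduction. By Lemma \ref{l7}, there is $d_0$ which is a square at $J$, has odd valuation at $v_0$ and at every bad prime outside $J$, and satisfies $\dim\Sel_2(E_j^{d_0}/K)\le3$ for both $j$.

Let $F=K(\sqrt{d_1})$, where $d_1$ has the same square classes as $d_0$ at $v_0$ and at the bad primes. A ramified quadratic extension does not change whether multiplicative reduction is split. So $\mathrm{sp}(E_j/F)=\mathrm{sp}(E_j/K)+\epsilon$, and $\delta(F)=\delta(K)$. The ramification at $v_0$ makes $F$ linearly disjoint from $K(E_1[4],E_2[4])$, so the hypotheses hold over $F$. By \eqref{root},
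$$s_2(E_j^{d_1}/K)=s_2(E_j/F)-s_2(E_j/K)\equiv\tfrac12[K:\Q]+\epsilon\pmod2.$$

If $\epsilon$ is chosen to make this odd, then $s_2(E_j^{d_0}/K)=1$ for both $j$ by \eqref{ct}. Taking $d_1=d_0$ gives the increment $(1,1)$.

If $\epsilon$ is chosen to make it even, then \eqref{ct} gives $\dim\Sel_2(E_j^{d_0}/K)=2$. Some element of inertia at $v_0$ acts as $-1$ on both groups $E_j^{d_0}[4]$. Theorem \ref{two} therefore applies to these twists. It gives $d$, a square at $v_0$ and at the bad primes, such that $d_1=d_0d$ yields the increment $(2,0)$. Exchanging the curves gives $(0,2)$.
\end{proof}

\begin{remark}
Let $E_1,E_2$ be curves over $\Q$ with non-integral $j$-invariants, such that the Galois image on $E_1[4]\times E_2[4]$ contains $\mathrm{SL}_2(\Z/4)^2$. By Krasner's lemma and Hilbert irreducibility, there is a number field $K_1$, linearly disjoint from $\Q(E_1[4],E_2[4])$, over which both curves have good or split multiplicative reduction everywhere. Theorem \ref{tB} then applies to $K=K_1(\sqrt{-1},E_1[2],E_2[2])$, whether or not the conductors are equal.
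\end{remark}

\end{document}
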